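# Short proofs of two optimal improvements of Hardy's inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give short proofs of the two principal theorems of G. Psaradakis' thesis *Hardy inequalities in general domains*:

(i) the weighted $L^1$ Hardy inequality with a mean curvature remainder, and

(ii) the optimal Hardy–Morrey inequality for $p>n$.

For (i), an explicit barrier replaces the analysis of the cut locus, and one family of test functions gives all the optimality statements. It also identifies the best constant of the remainder, for which the thesis gives two bounds. For (ii), the proof reduces to Young's inequality with a free parameter and Morrey's classical inequality. It treats all $p>n\ge1$ at once.

## Notation

- $\Omega\subsetneq\mathbb R^n$ is a domain and $d(x):=\operatorname{dist}(x,\mathbb R^n\setminus\Omega)$. Thus $d$ is Lipschitz and $|\nabla d|=1$ a.e. in $\Omega$.
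- If $\partial\Omega$ is of class $\mathcal C^2$, then $\mathcal H(y)$ is its mean curvature at $y$, equal to $1$ for the unit ball, and $\underline{\mathcal H}:=\inf_{\partial\Omega}\mathcal H$.
- $B_r(z)$ is an open ball, $B_r:=B_r(0)$, and $\omega_n$ is the volume of $B_1$. For $n=1$, surface measure means counting measure.
- Compactly supported functions are extended by zero.
- $X(t):=(1-\log t)^{-1}$ for $t\in(0,1]$. We have
$$0<X\le1,\qquad X'(t)=X^2(t)/t,\qquad X(t\tau)\ge X(t)X(\tau),\qquad t^{-X(t)}\le e .$$
Both $X(t)/t$ and $1/(tX(t))$ are decreasing, and $X(t)/t$ is not integrable at $0$.

## 1 Introduction

### 1.1 Hardy inequalities with remainder terms

Since the work of Brezis and Marcus [BrM] and of Brezis and Vázquez [BrV], many positive quantities have been shown to be controlled by the difference of the two sides of a sharp Hardy inequality; see for instance [BFT] and [FT]. The thesis [Ps] contributes in two directions, which are also the subject of [Ps1] and [Ps2].

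**Distance to the boundary.** For $n\ge2$ and $s\ge1$ set
$$J[u]:=\int_\Omega\frac{|\nabla u|}{d^{s-1}}\,dx-(s-1)\int_\Omega\frac{|u|}{d^s}\,dx,\qquad 
\mathcal B_1:=\inf_{u\in C_c^\infty(\Omega)\setminus\{0\}}\frac{J[u]}{\int_\Omega|u|\,d^{1-s}\,dx}.$$
Theorem I of [Ps] gives $\mathcal B_1\ge(n-1)\underline{\mathcal H}$ for $\mathcal C^2$ domains with a uniform interior sphere condition. If $s\ge2$ and $\Omega$ is bounded and strictly mean convex, it adds that the constant $s-1$ and the exponent $s-1$ of the remainder are optimal, and that
$$(n-1)\underline{\mathcal H}\le\mathcal B_1\le\frac{n-1}{|\partial\Omega|}\int_{\partial\Omega}\mathcal H\,dS.\tag{1.1}$$

The lower bound rests on the distributional inequality $-\Delta d\ge(n-1)\underline{\mathcal H}$. Its proof in [Ps] uses semiconcavity, the Hessian of $d$ off the cut locus, and the fact that the cut locus is a null set. Lewis, Li and Li [LLL] give another proof, based on the Lipschitz regularity of the distance to the cut locus. The link between mean convexity and superharmonicity of $d$ goes back to Gromov [Gr]; for convex domains see [ArmK].

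**Distance to a point.** For $p>n\ge1$ and $0\in\Omega$ set
$$h:=1-\frac np,\qquad I[u]:=\int_\Omega|\nabla u|^p\,dx-h^p\int_\Omega\frac{|u|^p}{|x|^p}\,dx .$$
Theorem VI of [Ps] bounds a logarithmically corrected Hölder seminorm by $I[u]^{1/p}$. Its proof passes through the substitution $u=|x|^hv$, vector inequalities with remainder, a trace Hardy inequality, the $X^2$ improvement of [BFT], and a one-point version of the theorem. The case $n=1$ is treated separately.

The result was extended to the series expansion of Hardy's inequality in [GkPs], and to Finsler norms in [BPP]. These proofs also start from a ground state substitution and vector inequalities with remainder.

### 1.2 Main results

#### Part I: $L^1$ Hardy inequalities with weights

**Theorem I.** *Let $\Omega\subsetneq\mathbb R^n$, $n\ge2$, be a domain with boundary of class $\mathcal C^2$.*

(i) *For every $s\ge1$ we have $\mathcal B_1\ge(n-1)\underline{\mathcal H}$.*

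(ii) *For every $s\ge2$ we have $\mathcal B_1=(n-1)\underline{\mathcal H}$. Moreover, there are no $b\in\mathbb R$, $c>0$ and $\beta>s-1$ such that*
$$J[u]\ge b\int_\Omega\frac{|u|}{d^{s-1}}\,dx+c\int_\Omega\frac{|u|}{d^\beta}\,dx\qquad\text{for all }u\in C_c^\infty(\Omega).\tag{1.2}$$

This contains [Ps, Theorem I]. Indeed, (1.1) follows because an infimum does not exceed an average. The failure of (1.2) is the optimality of the exponent and, for $\beta=s$, of the constant $s-1$. We need no interior sphere condition, boundedness or sign of the curvature. The equality in (ii) is proved in [Ps] for balls and strips. To our knowledge it is new for general domains.

Part (i) is a consequence of the following form of [Ps, Theorem II].

**Theorem II.** *If $\Omega$ is as in Theorem I and $\underline{\mathcal H}>-\infty$, then $-\Delta d\ge(n-1)\underline{\mathcal H}$ in the sense of distributions in $\Omega$.*

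We prove it by Calabi's method of upper barriers [Cl]. This method is standard for distance functions in Riemannian geometry; see [ChF, Lemma 2.2] and [CM] for the distance to a minimal hypersurface. Our barrier is the height above a graph representing $\partial\Omega$, so its Laplacian requires no computation.

#### Part II: the Hardy–Morrey inequality

**Theorem III** ([Ps, Theorem VI]). *Let $p>n\ge1$, let $\Omega$ be a bounded domain containing the origin, and let $D\ge\operatorname{diam}(\Omega)$. There is $C=C(n,p)$ such that for all $u\in C_c^\infty(\Omega\setminus\{0\})$*
$$\sup_{\substack{x,y\in\Omega\\x\ne y}}\left\{\frac{|u(x)-u(y)|}{|x-y|^{1-n/p}}\,X^{1/p}\Big(\frac{|x-y|}D\Big)\right\}\le C\,(I[u])^{1/p}.\tag{1.3}$$
*The exponent $1/p$ on $X$ cannot be decreased.*

The proof bounds the energy of $u$ on each sphere about the origin. Young's inequality is used as in the vector field method of [BFT], but with a constant parameter that is chosen only at the end. None of the intermediate results listed in §1.1 is needed.

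Besides elementary analysis, we use two textbook facts: the smoothness of $d$ near the boundary and Morrey's inequality on a ball. They are stated in §3.2 and §4.2.

## 2 The distance function

Given $y\in\partial\Omega$, take Cartesian coordinates $x=(x',x_n)$ in which $y=0$ and $e_n$ is the inner normal at $y$. Near $y$ we have $\Omega=\{x_n>f(x')\}$, where $f\in C^2$ and
$$f(0)=0,\qquad\nabla f(0)=0,\qquad\Delta f(0)=(n-1)\mathcal H(y).$$
The point $(x',f(x'))$ lies on $\partial\Omega$. Hence
$$d(x)\le x_n-f(x')\qquad\text{whenever }|x'|\text{ is small and }x_n>f(x').\tag{2.1}$$
Note that $x_n$ need not be small.

**Proof of Theorem II.** Put $\kappa:=(n-1)\underline{\mathcal H}$. Let $x_0\in\Omega$, let $y$ be any nearest boundary point, and use the coordinates above. Then $x_0=d(x_0)e_n$, so the $C^2$ function $\varphi(x):=x_n-f(x')$ satisfies
$$d\le\varphi\ \text{ near }x_0,\qquad d(x_0)=\varphi(x_0),\qquad\Delta\varphi(x_0)=-(n-1)\mathcal H(y)\le-\kappa .$$
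Thus the function $w:=d+\kappa|x|^2/(2n)$ is touched from above, at every point of $\Omega$, by a $C^2$ function whose Laplacian at that point is nonpositive.

Let $\overline{B_r(z)}\subset\Omega$, and let $v$ be harmonic in $B_r(z)$ with boundary values $w$. For $\varepsilon>0$, the function $w-v-\varepsilon|x-z|^2$ has no minimum inside the ball. Otherwise, replacing $w$ by the touching function would give a $C^2$ function with negative Laplacian at a local minimum. The minimum is therefore attained on the sphere, and
$$w(z)\ge v(z)-\varepsilon r^2 .$$
Letting $\varepsilon\downarrow0$, we find that $w(z)$ is at least the mean of $w$ over $\partial B_r(z)$. So $w$ is superharmonic, and $-\Delta d-\kappa=-\Delta w\ge0$ in the sense of distributions. ■

**Remark 2.1.** A nonnegative distribution is a Radon measure. Hence $-\Delta d$ is a signed Radon measure with nonnegative singular part, and its absolutely continuous part has density at least $(n-1)\underline{\mathcal H}$. This is the form stated in [Ps]. If $\underline{\mathcal H}=-\infty$, the argument still applies on each bounded open subset of $\Omega$, with a constant $\kappa$ depending on the subset, since only nearest boundary points are involved. □

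## 3 $L^1$ Hardy inequalities with weights

By mollification, Lipschitz functions with compact support in $\Omega$ are admissible in the definition of $\mathcal B_1$, in (1.2) and, when nonnegative, as test functions in Theorem II. For such a function $u\ge0$, the product rule and $|\nabla d|=1$ give
$$J[u]=\int_\Omega\frac{|\nabla u|-\nabla u\cdot\nabla d}{d^{s-1}}\,dx+\int_\Omega\nabla\Big(\frac u{d^{s-1}}\Big)\cdot\nabla d\,dx.\tag{3.1}$$
This is the computation behind [Ps, Lemma 4.1], with the first term retained.

### 3.1 The lower estimate

**Proof of Theorem I(i).** We may assume $\underline{\mathcal H}>-\infty$. Since $J[u]=J[|u|]$, we may also assume $u\ge0$. The first integral in (3.1) is nonnegative. By Theorem II, the second is at least $(n-1)\underline{\mathcal H}\int_\Omega u\,d^{1-s}\,dx$. ■

### 3.2 The upper estimate

We use the following fact from [GTr, Lemmas 14.16 and 14.17], whose proof is local: *near each $y\in\partial\Omega$, the function $d$ is $C^2$ in $\overline\Omega$, and $-\Delta d(y)=(n-1)\mathcal H(y)$.*

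**Proposition 3.1.** *Let $s\ge2$, $y\in\partial\Omega$ and $\lambda>(n-1)\mathcal H(y)$. For every neighbourhood $U$ of $y$ there is a Lipschitz function $u\ge0$, compactly supported in $\Omega\cap U$, such that*
$$J[u]<\lambda\int_\Omega\frac u{d^{s-1}}\,dx .$$

**Proof.** Choose $\mu<\lambda$ and $\delta\in(0,1)$ such that $B_\delta(y)\subset U$, and such that in $\Omega\cap B_\delta(y)$ the function $d$ is $C^2$ with $-\Delta d\le\mu$. Fix $\psi\in C_c^\infty(B_\delta(y))$ with $\psi=1$ near $y$. For $\varepsilon>0$ set
$$u_\varepsilon:=\psi^2\,\big(g(d)-\varepsilon\big)_+,\qquad g(t):=t^{s-2}X(t).$$
Since $g(0+)=0$, the function $u_\varepsilon$ is Lipschitz with compact support in $\Omega\cap B_\delta(y)$. Since $s\ge2$, we have $g'(t)\ge t^{s-3}X^2(t)>0$, and therefore
$$g^2(t)/g'(t)\le t^{s-1}.\tag{3.2}$$

For $\xi\in\mathbb R^n$, a unit vector $\nu$ and $a>0$,
$$|\xi|-\xi\cdot\nu\le\frac{|\xi|^2+a^2}{2a}-\xi\cdot\nu=\frac{|\xi-a\nu|^2}{2a}.$$
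On $\{u_\varepsilon>0\}$ we apply this with $\xi=\nabla u_\varepsilon$, $\nu=\nabla d$ and $a=\psi^2g'(d)$. Then $\xi-a\nu=2\psi\,(g(d)-\varepsilon)\nabla\psi$, and (3.2) gives
$$|\nabla u_\varepsilon|-\nabla u_\varepsilon\cdot\nabla d\le2|\nabla\psi|^2\,\frac{g^2(d)}{g'(d)}\le2|\nabla\psi|^2d^{s-1}.$$
On $\{u_\varepsilon=0\}$ the left side vanishes a.e. Integrating by parts in the last term of (3.1), we obtain
$$J[u_\varepsilon]\le2\int_\Omega|\nabla\psi|^2\,dx+\mu\int_\Omega\frac{u_\varepsilon}{d^{s-1}}\,dx.\tag{3.3}$$

As $\varepsilon\downarrow0$, the last integral increases to $\int_\Omega\psi^2X(d)\,d^{-1}\,dx$. This limit is infinite. Indeed, by (2.1) and the monotonicity of $X(t)/t$, for small $\eta>0$ it is at least
$$\int_{|x'|<\eta}\int_0^\eta\frac{X(t)}t\,dt\,dx'=\infty .$$
Since $\mu<\lambda$, the claim follows from (3.3) for small $\varepsilon$. ■

**Proof of Theorem I(ii).** Proposition 3.1 gives $\mathcal B_1\le(n-1)\mathcal H(y)$ for every $y\in\partial\Omega$. Together with part (i), this proves the equality.

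Now let $b\in\mathbb R$, $c>0$ and $\beta>s-1$. Fix $y$ and $\lambda$ as in the proposition, and take $U$ so small that $b+c\,d^{s-1-\beta}\ge\lambda$ in $\Omega\cap U$. The function given by the proposition violates (1.2). ■

**Remark 3.2.** The equality in (ii) needs $s\ge2$. In the unit ball, the field $T=x\,d^{1-s}$ satisfies
$$|T|\le d^{1-s},\qquad\operatorname{div}T=(s-1)d^{-s}+(n+1-s)d^{1-s}.$$
Integration by parts gives $\mathcal B_1\ge n+1-s$, which exceeds $n-1$ when $s<2$. □

## 4 The Hardy–Morrey inequality for $p>n\ge1$

Inequality (1.3) is scale invariant, so in §4.1 and §4.2 we take $D=1$. Then $u\in C_c^\infty(B_1\setminus\{0\})$.

### 4.1 The energy on spheres

For $r\in(0,1]$ define
$$E(r):=\int_{\partial B_r}|\nabla u|^p\,dS,\qquad m(r):=\Big(\frac hr\Big)^{p-1}\int_{\partial B_r}|u|^p\,dS,\qquad F:=E-\frac{hm}r-m'.$$
The function $m$ is $C^1$ with compact support in $(0,1)$, and $hm/r=\int_{\partial B_r}(h|u|/r)^p\,dS$. Hence
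$$\int_0^1F\,dr=I[u].\tag{4.1}$$

**Proposition 4.1.** *We have $F\ge0$, and there is $C=C(p)$ such that*
$$E(r)\le2F(r)+\frac{C\,I[u]}{rX(r)},\qquad0<r<1.\tag{4.2}$$

**Proof.** Differentiating $m(r)=h^{p-1}r^{n-p}\int_{\partial B_1}|u(r\sigma)|^p\,dS_\sigma$ and using $n-p=-ph$, we get
$$m'+\frac{phm}r\le p\int_{\partial B_r}\Big(\frac{h|u|}r\Big)^{p-1}|\nabla u|\,dS.$$
Let $|\varepsilon|\le1$ and $p':=p/(p-1)$. Multiply by $1+\varepsilon$ and apply Young's inequality $pab\le a^p+(p-1)b^{p'}$ with $a=|\nabla u|$ and $b=(1+\varepsilon)(h|u|/r)^{p-1}$. This gives
$$(1+\varepsilon)\Big(m'+\frac{phm}r\Big)\le E+(p-1)(1+\varepsilon)^{p'}\,\frac{hm}r,$$
which is the same as
$$\varepsilon m'\le F+(p-1)\big[(1+\varepsilon)^{p'}-1-p'\varepsilon\big]\frac{hm}r .$$
The bracket is continuous on $[-1,1]$ and is $O(\varepsilon^2)$ at $0$. Since $0<h<1$, there is $K=K(p)>0$ such that
$$\varepsilon\,m'(r)\le F(r)+K\varepsilon^2\,\frac{m(r)}r\qquad\text{for all }|\varepsilon|\le1,\ 0<r<1.\tag{4.3}$$
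We use (4.3) three times.

First, $\varepsilon=0$ gives $F\ge0$.

Second, for $0<\varepsilon\le1$, inequality (4.3) with $-\varepsilon$ in place of $\varepsilon$ gives
$$-\varepsilon\,\big(t^{K\varepsilon}m(t)\big)'\le t^{K\varepsilon}F(t)\le F(t).$$
Integrating over $(r,1)$ and using (4.1), we get $\varepsilon\,r^{K\varepsilon}m(r)\le I[u]$. The choice $\varepsilon=X(r)$ yields
$$m(r)\le e^K\,\frac{I[u]}{X(r)}.\tag{4.4}$$

Third, $\varepsilon=1$ gives
$$E=F+m'+\frac{hm}r\le2F+(K+1)\frac mr .$$
Together with (4.4), this is (4.2). ■

### 4.2 Proof of the inequality

Morrey's inequality [EvG, §4.5.3] states: *if $q>n$, $V$ is a ball of diameter $\delta$ and $u\in C^1(\overline V)$, then*
$$|u(x)-u(y)|\le C(n,q)\,\delta^{1-n/q}\Big(\int_V|\nabla u|^q\,dz\Big)^{1/q}\qquad\text{for }x,y\in\overline V.\tag{4.5}$$
For $n=1$ this is Hölder's inequality.

**Proof of (1.3).** Fix $q:=(n+p)/2$ and $\theta:=q/p<1$. Below, $C$ depends only on $n$ and $p$. Let $x\ne y$ be points of $\Omega$, put $\delta:=|x-y|\le1$, and let $V$ be the ball having the segment $[x,y]$ as a diameter.

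The radii $r\in(0,1)$ for which $\partial B_r$ meets $V$ form an interval $A$ of length at most $\delta$. The set $V\cap\partial B_r$ is part of the boundary of the convex set $V\cap B_r\subset V$, so its area is at most $|\partial V|=C\delta^{n-1}$. Hölder's inequality on each sphere therefore gives
$$\int_V|\nabla u|^q\,dz\le C\,\delta^{(n-1)(1-\theta)}\int_AE^\theta\,dr.\tag{4.6}$$

We estimate the two terms coming from (4.2). By Hölder's inequality and (4.1),
$$\int_AF^\theta\,dr\le\delta^{1-\theta}(I[u])^\theta .$$
Since $1/(rX(r))$ is decreasing and $X(\delta\tau)\ge X(\delta)X(\tau)$,
$$\int_A\frac{dr}{(rX(r))^\theta}\le\int_0^\delta\frac{dr}{(rX(r))^\theta}\le\frac{\delta^{1-\theta}}{X^\theta(\delta)}\int_0^1\frac{d\tau}{(\tau X(\tau))^\theta}.$$
The last integral is finite because $\theta<1$. As $X\le1$, (4.6) becomes
$$\int_V|\nabla u|^q\,dz\le C\,\delta^{n(1-\theta)}\Big(\frac{I[u]}{X(\delta)}\Big)^\theta .$$
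Inserting this in (4.5), we conclude that
$$|u(x)-u(y)|\le C\,\delta^{1-n/p}\,X^{-1/p}(\delta)\,(I[u])^{1/p}.\qquad■$$

### 4.3 Optimality of the logarithmic correction

As is usual for Hardy inequalities, we multiply $|x|^h$ by a slowly varying function of $\log|x|$. Let
$$\phi(t):=\exp\Big(-\frac1{(t-1)(3-t)}\Big)\quad\text{for }1<t<3,$$
and $\phi:=0$ elsewhere. Since $\phi'/\phi$ is rational on $(1,3)$, the function $\phi^p|\phi'/\phi|^k$ is bounded there for every $k\ge0$. For large $L$,
$$u_L(x):=|x|^h\,\phi\Big(\frac1L\log\frac1{|x|}\Big)$$
belongs to $C_c^\infty(\Omega\setminus\{0\})$. Polar coordinates give
$$I[u_L]=n\omega_nh^pL\int_1^3\phi^p\big(|1-\tau|^p-1\big)\,dt,\qquad\tau:=\frac{\phi'}{hL\phi}.$$
For every real $\tau$ we have
$$|1-\tau|^p-1\le-p\tau+C\big(\tau^2+|\tau|^{p+2}\big),$$
by Taylor's formula when $|\tau|\le1/2$ and by comparing growth otherwise. The linear term contributes nothing, because $\phi^p\tau$ is a constant multiple of $(\phi^p)'$. Hence
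$$I[u_L]\le C/L .$$

Take $y=0$ and $|x|=e^{-2L}$, so that $|u_L(x)-u_L(y)|=e^{-1}|x-y|^h$. If (1.3) held with $X^\gamma$ in place of $X^{1/p}$, with any constant independent of $u$, we would obtain
$$(1+\log D+2L)^{-\gamma}\le C'L^{-1/p}\qquad\text{for all large }L .$$
This forces $\gamma\ge1/p$ and completes the proof of Theorem III. ■
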